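\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remm}{Remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\Large Cardy's Formula for General Domains\\ \large by the Exploration of a Single Cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract: }}Binder, Chayes and Lei proved Cardy's Formula for interior and sup--approximations of general domains, for triangular site percolation and for the bond--triangular models of Chayes and Lei. We give a short proof, which deduces the general case from the earlier results for smooth domains by exploring one cluster. No discrete observable is used, and the restriction on the Minkowski dimension of the boundary is removed.
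\end{quote}

\section{Introduction}

The purpose of this note is a simpler proof of the main theorem of \cite{pt2} (Theorem 5.7 there). That theorem states that crossing probabilities converge to Cardy's Formula along every interior or sup--approximation of a bounded simply connected domain $\Omega$. For the correlated models of \cite{cardy} it assumes that $\partial\Omega$ has Minkowski dimension less than two. We arrive at the result, without this assumption, in Theorem \ref{main}.

We first recall the models. The plane is tiled by hexagons of diameter $\e$. Certain hexagons are \emph{irises}; they form a periodic pattern with $60^\circ$ symmetry. An iris and its six neighbors, the \emph{petals}, make up a \emph{flower}, and no two flowers share a hexagon. The non--irises are independently blue or yellow with probability $1/2$. Given their colors, the irises are independent. An iris is pure blue or pure yellow with probability $p$ each. Otherwise it is \emph{split}, through the midpoints of two opposite edges, into a blue and a yellow half. Three splits are allowed, rotations of one another by $120^\circ$, and each has probability $s$. There is one exception: if exactly three petals are yellow and exactly two of these are adjacent (a \emph{trigger}), the iris is pure, of either color with probability $1/2$. The parameters satisfy $2p+3s=1$ and $p^2\geq 2s^2$. Given the former, the latter reads
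\begin{equation}\label{param}
s\leq (p+s)^2 .
\end{equation}
The case $s=0$, in which no irises need be designated, is triangular site percolation.

A \emph{lattice rectangle} $(\Omega_\e,a_\e,b_\e,c_\e,d_\e)$ is a Jordan domain made of hexagons, with four boundary points in counterclockwise order. As in \cite[\S2.2]{cardy}, none of its boundary hexagons is an iris. We write $C_\e(\Omega_\e)$ for the probability of a blue path in $\overline{\Omega_\e}$ from $[a_\e,b_\e]$ to $[c_\e,d_\e]$. If $\Omega$, with four distinct prime ends $a,b,c,d$, is conformally equivalent to $(\mathbb H,1-x,1,\infty,0)$, Cardy's Formula is
\[
C_0(\Omega)=\int_0^x (t(1-t))^{-2/3}\,dt\Big/\int_0^1 (t(1-t))^{-2/3}\,dt .
\]
Its value for the left--right crossing of $[0,L]\times[0,1]$ is denoted by $\mathsf C(L)$. This function is continuous, and $\mathsf C(L)+\mathsf C(1/L)=1$.

We use two results on percolation, both older than \cite{pt2}.
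\begin{itemize}
\item[(A)] \emph{The RSW bound} (\cite[Theorem 3.10]{cardy}; classical for $s=0$). For every $R>0$,
\[
\lim_{r\to0}\ \limsup_{\e\to0}\ \sup_{z\in\mathbb C}\ \PP\big(\text{a monochrome path joins $B_r(z)$ to $\mathbb C\setminus B_R(z)$}\big)=0 .
\]
\item[(B)] \emph{Smooth domains} (\cite{stas_perc} for $s=0$; \cite[Theorem 2.4]{cardy}). Let $Q$ be a piecewise smooth Jordan domain with four marked points. There are lattice rectangles $Q_\e$, whose sides converge to those of $Q$ in the Hausdorff metric, such that $C_\e(Q_\e)\to C_0(Q)$.
\end{itemize}
In \cite{cardy}, (B) is phrased for the probability that a crossing separates a point $z$ from one side of a conformal triangle. The form above follows from (A) by letting $z$ approach the fourth marked point.

The idea is as follows. Map $\Omega_\e$ conformally onto a rectangle, remove thin strips along its vertical sides, and explore the yellow cluster of the bottom in what remains. If this cluster does not reach the top, a yellow vertical crossing must pass close to one of two points determined by the cluster, and (A) makes this unlikely. Thus the strips do not matter. Without them, a yellow crossing is blocked by a blue crossing of a fixed smooth domain compactly contained in $\Omega$, to which (B) applies. This gives an upper bound for each color, and the two bounds add up to one.

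The earlier proofs instead analyze Smirnov's observable in the rough domain itself. In \cite{pt2} this requires its analyticity there (imported from \cite{stas_perc}, \cite{cardy} and \cite[\S4.4]{pt1}, whence the dimension assumption), a homotopical consistency lemma, its values at prime ends, and the identification of its limit as a conformal map. Khristoforov and Smirnov \cite{ks} give a much shorter treatment, which includes (B) and allows Carath\'eodory convergence, but is for $s=0$ only. To reach general domains they prove a H\"older estimate for the observable in the inner metric and equicontinuity up to the boundary, and then identify the limit again. None of these steps occurs here.

Several of our ideas have precedents. The stability of crossing events under small changes of the domain, proved by conditioning on a lowest crossing, is in Schramm and Smirnov \cite[Appendix A]{ss}; see also \cite{cn} and \cite[Chapter 7]{br}. In \cite[\S3.1]{rate} such an argument compares the canonical approximation of a rough domain with a more regular subdomain. Proposition \ref{strips} is a version of these arguments in conformal coordinates. The use of length--area estimates to carry RSW bounds to such coordinates appears in \cite{kemp} and \cite{ks}. The independent model of Section \ref{model} is mentioned in \cite[\S2.1]{cardy} as a separate model; we observe that it has the same connections as the model with triggers.

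\begin{remm}
Statements (A) and (B) are quoted and not reproved. In particular, for $s>0$ our proof depends on \cite{cardy}, as does the original one. Note that (B) is applied only to fixed domains at positive distance from $\partial\Omega$. Everything that concerns $\partial\Omega$ and its approximation, which is the subject of \cite{pt2}, is proved below.
\end{remm}

Throughout, $\e\to0$ along an arbitrary sequence, and all of $\Omega,\Omega_\e$ contain a fixed point $z_0$. The uniformization maps $\varphi:\D\to\Omega$ and $\varphi_\e:\overline\D\to\overline{\Omega_\e}$ send $0$ to $z_0$ with positive derivative. Prime ends of $\Omega$ are regarded as points $\zeta\in\partial\D$, and $\varphi(\zeta)$ denotes the radial limit when it exists. It exists for almost every $\zeta$, and these limits are dense in $\partial\Omega$. For these facts and the Carath\'eodory kernel theorem see \cite[Chapters 1 and 2]{pommerenke}.

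\section{Marked Carath\'eodory Convergence}

The percolation argument uses only the following property of an approximation.

\begin{defn}\label{marked}
Uniformly bounded lattice rectangles $\Omega_\e$ converge to $(\Omega,a,b,c,d)$ in the \emph{marked Carath\'eodory sense} if
\begin{itemize}
\item[(i)] every compact subset of $\Omega$ lies in $\Omega_\e$ for small $\e$, and $\operatorname{dist}(z,\mathbb C\setminus\Omega_\e)\to0$ for every $z\in\partial\Omega$;
\item[(ii)] $\varphi_\e^{-1}(a_\e)\to a$, and likewise for $b,c,d$.
\end{itemize}
\end{defn}

By the kernel theorem, (i) is equivalent to locally uniform convergence $\varphi_\e\to\varphi$, and then also $\varphi_\e^{-1}\to\varphi^{-1}$ locally uniformly. We record two standard consequences of (i). They rest on Wolff's length--area inequality: if $f$ is conformal on a domain $G$, $z\in\mathbb C$ and $0<r<1$, then
\begin{equation}\label{wolff}
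\ell(t):=\operatorname{length} f(G\cap\partial B_t(z))\leq\left(\frac{4\pi\operatorname{Area}f(G)}{\log(1/r)}\right)^{1/2}
\quad\text{for some }t\in(r,\sqrt r).
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives $\int_0^\infty\ell(t)^2\,dt/t\leq2\pi\operatorname{Area}f(G)$.

\begin{lemma}[Small Paths]\label{small}
Assume \emph{(i)}. For every $\rho>0$ there is $\kappa>0$ such that, for small $\e$, every path $E\subset\overline{\Omega_\e}$ with $\diam E\leq\kappa$ has $\diam\varphi_\e^{-1}(E)<\rho$.
\end{lemma}
\begin{proof}
Fix two disjoint closed disks in $\D$. For small $\e$, their images under $\varphi_\e$ are at least a fixed distance apart. Let $z\in E$. If $\kappa$ is small, one of the disks, $\Delta$, has its image outside $B_{\sqrt\kappa}(z)$. By \eqref{wolff}, some circle about $z$ separates $E$ from $\varphi_\e(\Delta)$ and has preimage of length at most $\ell=2\pi/\sqrt{\log(1/\kappa)}$. One component of this preimage already separates $\varphi_\e^{-1}(E)$ from $\Delta$ in $\overline\D$, and it lies in a closed disk $B$ of radius $\ell$. For small $\ell$ the set $\overline\D\setminus B$ is connected and meets $\Delta$. Hence $\varphi_\e^{-1}(E)\subset B$.
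\end{proof}

\begin{lemma}[First Exit]\label{exit}
Assume \emph{(i)} and suppose that $\varphi(\zeta)$ exists. Follow the curve $\varphi([0,\zeta])$, and then a segment to a nearest point of $\mathbb C\setminus\Omega_\e$. Let $x_\e(\zeta)$ be the first point of $\partial\Omega_\e$ on this path. Then $x_\e(\zeta)\to\varphi(\zeta)$ and $\varphi_\e^{-1}(x_\e(\zeta))\to\zeta$.
\end{lemma}
\begin{proof}
Fix $r<1$. For small $\e$ we have $\varphi([0,r\zeta])\subset\Omega_\e$. So $\varphi(r\zeta)$ is joined to $x_\e(\zeta)$ in $\overline{\Omega_\e}$ by a path of diameter at most $\diam\varphi([r\zeta,\zeta])+o(1)$. Moreover $\varphi_\e^{-1}(\varphi(r\zeta))\to r\zeta$. Apply Lemma \ref{small} and let $r\to1$.
\end{proof}

\section{Interior and Sup--Approximations}

We now check that the approximations of \cite[Definitions 3.1 and 4.2]{pt2} satisfy Definition \ref{marked}. As in \cite{pt2}, if the discrete domain is disconnected the marked points refer to the component of $z_0$; this component is our $\Omega_\e$.

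\begin{defn}\label{approx}
Let $\partial\D$ be divided into consecutive closed arcs $I_1,\dots,I_N$, with $a,b,c,d$ among the division points. Let $\partial\Omega_\e$ be divided correspondingly into consecutive arcs $\Gamma_1^\e,\dots,\Gamma_N^\e$. Write $X_k\subset\mathbb C$ for the set on which $\Gamma_k^\e$ accumulates as $\e\to0$. In a \emph{sup--approximation}, each piece $k$ is of one of two kinds.
\begin{itemize}
\item \emph{Interior piece}: $\Gamma_k^\e\subset\Omega$, the curves $\varphi^{-1}(\Gamma_k^\e)$ accumulate only on $I_k$, and their endpoints tend to those of $I_k$.
\item \emph{Curve piece}: suitably parametrized, $\Gamma_k^\e$ converges uniformly to a Jordan arc or L\"owner curve $\gamma_k$ describing this part of the boundary, so that $\varphi(I_k)\subset\gamma_k\subset\mathbb C\setminus\Omega$.
\end{itemize}
Say that piece $l$ \emph{runs along} piece $k\neq l$ if $X_l$ contains all the radial limits of $\varphi$ on some open subarc of $I_k$. Unless both pieces are interior, this happens only for the two sides of a slit, in one of the following senses.
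\begin{itemize}
\item[(J)] Both are Jordan arcs: $\varphi$ extends continuously and injectively to each of $I_k$ and $I_l$, and these extensions are the oriented curves $\gamma_k$ and $\gamma_l$.
\item[(L)] There are a simply connected domain $D_0$, disjoint from all the other $X_j$, and a L\"owner curve $\gamma:[0,T]\to\overline{D_0}$ whose strictly decreasing chain of domains $(D_t)$ ends with $D_T=\Omega$. The arcs $I_k$ and $I_l$ meet at the tip, and both $\gamma_k$ and $\gamma_l$, run towards the tip, are $\gamma$.
\end{itemize}
An \emph{interior approximation} is the case in which all pieces are interior.
\end{defn}

\begin{remark}
Definition 4.2 of \cite{pt2} is partly informal, and the above is how we make it precise.

$\bullet$ That the $\Gamma_k^\e$ are consecutive arcs is the ``well--organized'' property, in the form given in Remark 4.3 there.

$\bullet$ The condition on the endpoints of an interior piece is ``commensurability''. It is automatic where two interior pieces meet.

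$\bullet$ That a curve piece is either one--sided, or a side of a slit whose two sides both converge in the sup--norm, is the alternative in the proof of Lemma 4.4 there. The curve in (L) may touch itself and swallow regions.
\end{remark}

\begin{prop}\label{approx_marked}
Interior and sup--approximations converge in the marked Carath\'eodory sense.
\end{prop}
\begin{proof}
The boundaries $\partial\Omega_\e$ are uniformly bounded and accumulate only outside $\Omega$. So every compact connected subset of $\Omega$ containing $z_0$ lies in $\Omega_\e$ for small $\e$. Next let $\zeta$ be an inner point of $I_k$ at which $\varphi(\zeta)$ exists. If the piece is interior, $\varphi^{-1}(\Gamma_k^\e)$ passes from one end of $I_k$ to the other within a shrinking neighborhood of $I_k$. It therefore meets the radius $[0,\zeta)$, at points tending to $\zeta$. Hence, for either kind of piece, $\varphi(\zeta)$ is a limit of points of $\Gamma_k^\e$. Such points $\varphi(\zeta)$ are dense in $\partial\Omega$, and (i) follows.

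For (ii), pass to a subsequence along which each arc $\varphi_\e^{-1}(\Gamma_l^\e)$ converges to a possibly degenerate arc $I_l'$. Both families of arcs partition the circle. So to prove that $I_l'=I_l$ for all $l$, it suffices to rule out an open arc $U\subset I_k\cap I_l'$ with $k\neq l$. Suppose there is one; we may take it to avoid the endpoints of $I'_l$. By Lemma \ref{exit}, whenever $\zeta\in U$ and $\varphi(\zeta)$ exists,
\begin{equation}\label{wrong}
x_\e(\zeta)\in\Gamma_l^\e\ \text{ for small }\e,\qquad x_\e(\zeta)\to\varphi(\zeta).
\end{equation}
Thus piece $l$ runs along piece $k$, and there are three cases.

1. \emph{Both pieces are interior.} The curve $\varphi([0,\zeta))$ meets $\Gamma_k^\e$, so it contains $x_\e(\zeta)$. Then $\varphi^{-1}(x_\e(\zeta))\to\zeta\notin I_l$, which is incompatible with $x_\e(\zeta)\in\Gamma^\e_l$.

2. \emph{Case} (J). Take $\zeta_1,\zeta_2\in U$ in counterclockwise order. By Lemma \ref{exit}, the points $x_\e(\zeta_1),x_\e(\zeta_2)$ occur in this order on $\Gamma_l^\e$. By \eqref{wrong} and uniform convergence, $\varphi(\zeta_i)=\varphi(\zeta_i')$ for points $\zeta_1',\zeta_2'$ occurring in this order on $I_l$. As $\varphi(\zeta_1)\neq\varphi(\zeta_2)$, the crossing chords $[\zeta_1,\zeta_1']$ and $[\zeta_2,\zeta_2']$ are mapped by $\varphi$ to two closed Jordan curves which meet exactly once, transversally. This is impossible.

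3. \emph{Case} (L). Let $\tau\in I_k\cap I_l$ be the tip and $\tau'$ the corresponding endpoint of $I_l'$. For $t<T$ the domain $D_t\supsetneq\Omega$ meets $\partial\Omega$, so it contains a radial limit $\varphi(\zeta_t)$. By continuity of the driving function, the prime ends of $D_T$ created after time $t$ shrink to the tip as $t\to T$ (see \cite[\S4.1]{lawler}). Thus $\zeta_t\to\tau$.

On the other hand, $D_t$ misses $\gamma([0,t])$ and the other $X_j$. So for small $\e$ the point $x_\e(\zeta_t)$ lies on $\Gamma_k^\e$ or $\Gamma_l^\e$ at a parameter larger than $t$. It is therefore joined to the discrete tip by a boundary arc of diameter at most $\diam\gamma([t,T])+o(1)$. Lemmas \ref{small} and \ref{exit} give $\zeta_t\to\tau'$, so $\tau'=\tau$. Now $I_l'$ leaves $\tau$ in the direction away from $I_k$, and can reach $U$ only by covering the arcs $I_j$, $j\neq k,l$. Such overlaps were excluded in cases 1 and 2.
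\end{proof}

\section{Removal of the Triggers}\label{model}

We need to know that conditioning on one yellow cluster does not help other yellow paths. For $s=0$ this is the familiar independence of unexplored hexagons. For $s>0$ we first pass to the \emph{independent model}. In it all hexagons are independent and there are no triggers. An iris is pure of either color with probability $p$ each, and takes each of the \emph{six} possible splits with probability $s/2$. This model is symmetric in the two colors.

\begin{lemma}\label{independent}
The two models can be coupled so that all non--irises have the same colors, and the same petals are joined by monochrome paths within each flower.
\end{lemma}
\begin{proof}
Fix the colors of the petals of a flower, numbered modulo $6$. We compare the conditional laws of the connections. The half of a split iris of a given color touches four consecutive petals $\{i,\dots,i+3\}$. All six values of $i$ occur in the independent model, and the three values of one parity occur in the original model. The iris matters only if the yellow petals form two or three runs.

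With two runs, exactly one of the two colors has its runs joined. Suppose one color occupies just two petals; up to rotation these are $\{1,3\}$ or $\{1,4\}$. They are joined for $i\in\{0,1\}$ and for $i\in\{1,4\}$ respectively, that is, for one $i$ of each parity. The probability is $p+s$ in both models. Otherwise we have a trigger, say with yellow petals $\{1,2,4\}$. The yellow runs are joined for $i\in\{1,2,4\}$, so in the independent model with probability $p+3s/2=1/2$, as in the original one.

With three runs the colors alternate. A split then joins one pair of yellow petals and the opposite pair of blue petals. Each of these three patterns has probability $s$ in both models, and each pure state has probability $p$.
\end{proof}

In this coupling the crossing events of lattice rectangles coincide, and monochrome paths correspond up to distance $O(\e)$. So (A) and (B) hold for the independent model, \emph{which we use from now on}.

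A \emph{cell} is the closed yellow part of a hexagon, when this is nonempty. A \emph{chain} is a sequence of distinct cells, each meeting the next. Let $\mathcal S$ be a finite set of hexagons and $\mathcal S_0\subset\mathcal S$ a set of non--irises. The \emph{cluster} of $\mathcal S_0$ in $\mathcal S$ is the union of all chains in $\mathcal S$ that start in $\mathcal S_0$.

\begin{lemma}[Resampling]\label{resample}
Let $K$ be this cluster in the configuration $\omega$. There is a configuration $\omega'$, with the same law as $\omega$ and independent of $K$, with the following property. If a chain of $\omega$ is disjoint from $K$ and its two ends are non--irises, then some of its hexagons carry a chain of $\omega'$ with the same ends.
\end{lemma}
\begin{proof}
Reveal $\mathcal S_0$. Whenever a cell $y$ has been found to belong to $K$, ask each unrevealed hexagon of $\mathcal S$ touching $y$ whether it has a cell that meets $y$. If so, reveal that hexagon. A non--iris that answers no is blue, and counts as revealed. When the process ends, $K$ is known, and each revealed hexagon is blue or has its cell in $K$. Call an iris \emph{deferred} if it was asked and always answered no. Each question concerns one hexagon. So, given the record of the process, the hexagons are independent, and those never examined have their original law.

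Consider a deferred iris, and number its petals so that petal $1$ belongs to $K$ and asked a question. The states in which no cell touches petal $1$ are pure blue and two splits. Hence the iris has a cell with conditional probability at most $s/(p+s)$. By \eqref{param} this is at most $p+s$, the unconditional probability of a cell touching both petal $3$ and petal $5$. We can therefore resample the iris from its original law in such a way that it joins petals $3$ and $5$ in $\omega'$ whenever it has a cell in $\omega$. Do this independently for all deferred irises, resample the revealed hexagons independently, and keep the others. Given the record, $\omega'$ has the original product law.

A chain disjoint from $K$ uses no revealed hexagon. It can enter and leave a deferred iris only through petals $3,4,5$, since the other petals meet $K$. Either the two petals it uses are adjacent, and the iris can be skipped, or they are $3$ and $5$, which the iris joins in $\omega'$.
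\end{proof}

\section{Verification of Cardy's Formula}

Let $\Omega_\e\to\Omega$ in the marked Carath\'eodory sense. Let
\[
\psi_\e:R_\e=[0,L_\e]\times[0,1]\to\overline{\Omega_\e}
\]
be the conformal map taking the left and right sides to $[a_\e,b_\e]$ and $[c_\e,d_\e]$. Define $L$ and $\psi:(0,L)\times(0,1)\to\Omega$ in the same way. By (ii), the Schwarz--Christoffel maps $\psi_\e^{-1}\circ\varphi_\e$ converge uniformly on $\overline\D$. Hence $L_\e\to L$, the maps $\psi_\e^{-1}$ converge to $\psi^{-1}$ locally uniformly, and Lemma \ref{small} holds with $\psi_\e^{-1}$ in place of $\varphi_\e^{-1}$.

We transport hexagons and colors to $R_\e$. By Lemma \ref{small}, the largest diameter of a hexagon there tends to zero. For $\eta$ on a vertical side of $R_\e$, let $A(\eta,r,\rho)$ be the event that a yellow path in $R_\e$ joins a point at distance at most $r$ from $\eta$ to a point at distance at least $\rho$. Put $\pi_\e(r,\rho)=\sup_\eta\PP(A(\eta,r,\rho))$.

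\begin{lemma}\label{arm}
For every $\rho>0$, we have $\lim_{r\to0}\limsup_{\e\to0}\pi_\e(r,\rho)=0$.
\end{lemma}
\begin{proof}
Let $\sqrt r<\min(\rho,L,1)/2$. By \eqref{wolff}, for some $t\in(r,\sqrt r)$ the image under $\psi_\e$ of the arc $R_\e\cap\partial B_t(\eta)$ lies in a nonrandom disk of radius $O(1/\sqrt{\log(1/r)})$, uniformly in $\e$ and $\eta$. A path realizing $A(\eta,r,\rho)$ meets this arc and has diameter at least $\rho/2$. Its image thus meets the disk and, by Lemma \ref{small}, has diameter greater than some $\kappa>0$ that does not depend on $r$, $\eta$ or $\e$. Apply (A) with $R=\kappa/3$.
\end{proof}

Let $V_\e$ be the event of a yellow path from the top of $R_\e$ to the bottom. Let $V_\e^\delta$ be the event that there is such a path using only hexagons contained in $M=[\delta,L_\e-\delta]\times[0,1]$.

\begin{prop}[Removal of the Side Strips]\label{strips}
$\lim_{\delta\to0}\limsup_{\e\to0}\PP(V_\e\setminus V_\e^\delta)=0$.
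\end{prop}
\begin{proof}
Fix $0<4\delta<\rho<\min(L,1)/2$. Take $\e$ so small that $L_\e>4\delta$ and all hexagons have diameter less than $\delta$ in $R_\e$. The proof has three parts.

1. \emph{A barrier.} Let $\mathcal S$ consist of the hexagons contained in $M$, let $\mathcal S_0$ consist of those among them that meet the bottom, and let $K$ be the cluster of $\mathcal S_0$ in $\mathcal S$. The set $K_0=K\cup([\delta,L_\e-\delta]\times\{0\})$ is a compact connected subset of $M$. Let
\[
\sigma_-=[0,2\delta]\times\{t_-\},\qquad \sigma_+=[L_\e-2\delta,L_\e]\times\{t_+\}
\]
be the highest segments of these forms that meet $K_0$. Their outer endpoints $\eta_-=(0,t_-)$ and $\eta_+=(L_\e,t_+)$ are functions of $K$. The barrier $\sigma_-\cup K_0\cup\sigma_+$ joins the two vertical sides, so every path from top to bottom meets it.

2. \emph{Crossings come close to $\eta_-$ or $\eta_+$.} Suppose $V_\e\setminus V_\e^\delta$ occurs. Take a chain $y_0,y_1,\dots$ from top to bottom, and let $y_m$ be its first cell that meets $K$ or the bottom. We claim that the hexagon of some $y_j$, $j\leq m$, meets $\sigma_-\cup\sigma_+$.

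The cell $y_m$ does not belong to $K$. For $m=0$ this is because $V_\e^\delta$ fails, and for $m>0$ because $y_{m-1}$ misses $K$. So its hexagon $h$ is not in $\mathcal S$, and has an interior point $q$ outside $M$, say to the right. Then $h$ lies within $2\delta$ of the right side. As it meets $K$ or the bottom, it contains a point of height at most $t_+$. If $h$ meets $\sigma_+$, the claim holds.

Otherwise $h$ lies strictly below $\sigma_+$, and in particular $m>0$. Travel from the top through $y_0,\dots,y_{m-1}$, then through the interior of $h$ to $q$, then straight down to the bottom. This path misses $K_0$, and its last two portions miss $\sigma_-\cup\sigma_+$. So one of $y_0,\dots,y_{m-1}$ meets $\sigma_-\cup\sigma_+$, which proves the claim.

3. \emph{The estimate.} Say that the hexagon of $y_j$ meets $\sigma_+$; the other case is symmetric. If $t_+>1-\rho$, then $K$ joins the bottom to a point within $2\rho$ of the upper right corner. This has probability at most $\pi_\e(2\rho,1)$.

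If $t_+\leq1-\rho$, the top is at distance at least $\rho>4\delta$ from $\eta_+$, so $j\geq2$. Both $y_{j-1}$ and $y_{j-2}$ come within $4\delta$ of $\eta_+$, and at least one of them is a non--iris. The chain from $y_0$ to that cell is disjoint from $K$, and $y_0$ is a non--iris since it touches the boundary. So $A(\eta_+,4\delta,\rho)$ occurs in the configuration $\omega'$ of Lemma \ref{resample}. Since $\omega'$ is independent of $\eta_+$, this has probability at most $\pi_\e(4\delta,\rho)$. Counting both sides,
\[
\PP(V_\e\setminus V_\e^\delta)\leq2\pi_\e(2\rho,1)+2\pi_\e(4\delta,\rho).
\]
Let $\e\to0$, then $\delta\to0$, then $\rho\to0$, and use Lemma \ref{arm}.
\end{proof}

\begin{thm}\label{main}
Consider triangular site percolation or any of the models of \cite{cardy}. Let $\Omega$ be a bounded simply connected domain with distinct prime ends $a,b,c,d$ in counterclockwise order. If $\Omega_\e\to\Omega$ in the marked Carath\'eodory sense, and in particular if $(\Omega_\e)$ is an interior or sup--approximation, then
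\[
C_\e(\Omega_\e,a_\e,b_\e,c_\e,d_\e)\to C_0(\Omega,a,b,c,d).
\]
\end{thm}
\begin{proof}
By Proposition \ref{approx_marked} it is enough to treat marked Carath\'eodory convergence. For small $\delta$, the domain
\[
Q=\psi\big((\tfrac\delta2,L-\tfrac\delta2)\times(\tfrac\delta2,1-\tfrac\delta2)\big)
\]
is bounded by four analytic arcs and is compactly contained in $\Omega$. Take $Q_\e$ as in (B). For small $\e$, a blue left--right crossing of $Q_\e$ lies in $\Omega_\e$. Seen in $R_\e$, it starts strictly to the left of $M$ and ends strictly to the right. Blue hexagons and half--hexagons that meet share a segment, so a slight perturbation makes this crossing disjoint from the yellow set. It therefore excludes $V_\e^\delta$, and (B) gives
\[
\limsup_{\e\to0}\PP(V_\e^\delta)\leq1-\mathsf C\Big(\frac{L-\delta}{1-\delta}\Big).
\]
Letting $\delta\to0$, we obtain from Proposition \ref{strips}
\begin{equation}\label{upper}
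\limsup_{\e\to0}\PP(V_\e)\leq1-\mathsf C(L).
\end{equation}
When $V_\e$ fails there is a blue left--right crossing, so $\liminf C_\e(\Omega_\e)\geq\mathsf C(L)$. Finally, \eqref{upper} with the colors exchanged and the marked points shifted by one place says that $\limsup C_\e(\Omega_\e)\leq1-\mathsf C(1/L)=\mathsf C(L)$.
\end{proof}

Since the approximating sequence is arbitrary, the convergence is automatically uniform. This is the kind of statement needed for domains slit by an exploration process (compare \cite[Corollary 5.10]{pt2}).

\begin{cor}
Fix $r>0$. As $\e\to0$, the difference $C_\e(\Omega_\e)-C_0(\Omega_\e)$ tends to zero uniformly over the lattice rectangles with $B_r(z_0)\subset\Omega_\e\subset B_{1/r}(z_0)$ whose four sides each have harmonic measure at least $r$ from $z_0$.
\end{cor}
\begin{proof}
By Montel's theorem and the kernel theorem, any sequence of such rectangles with $\e\to0$ has a subsequence converging in the marked Carath\'eodory sense to a domain $\Omega$ with four distinct marked prime ends. Along it, both $C_\e(\Omega_\e)$ and $C_0(\Omega_\e)=\mathsf C(L_\e)$ tend to $C_0(\Omega)$.
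\end{proof}

\end{document}
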